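\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Multiplicity at the extremal parameter for quasilinear elliptic problems with a convex source term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

We consider the equation $-\Delta_p v=\lambda(1+g(v))^{p-1}$ with zero Dirichlet data in a smooth bounded domain of $\mathbb{R}^N$, where $1<p<N$ and $g$ is strictly convex and superlinear. For $p=2$, a theorem of Martel asserts that the solution is unique at the extremal parameter $\lambda^*$. We prove that this is false for every $p\neq2$, already for the source $\lambda e^v$: the number of solutions at $\lambda^*$ can be arbitrarily large. The minimal branch can also jump, and a semi-stable solution need not be minimal. In a ball with $p>2$, uniqueness does hold. The proofs use the changes of unknown which lead to an equation with a gradient term.\medskip

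\textbf{R\'esum\'e}

\textbf{Multiplicit\'e au param\`etre extr\'emal pour des probl\`emes quasilin\'eaires elliptiques \`a source convexe.} Pour $p=2$, l'\'equation $-\Delta_p v=\lambda(1+g(v))^{p-1}$ avec conditions de Dirichlet a une seule solution lorsque $\lambda=\lambda^*$. Nous montrons que ce th\'eor\`eme de Martel ne s'\'etend \`a aucun $p\in(1,N)$, $p\neq2$, et qu'il reste vrai dans une boule si $p>2$.\medskip

{\Large Version fran\c{c}aise abr\'eg\'ee}\medskip

On \'etudie le probl\`eme (\ref{P}) sous l'hypoth\`ese (\ref{H}), que v\'erifient les sources $e^v$ et $(1+v)^Q$, $Q>p-1$.\medskip

\textbf{Th\'eor\`eme 1} \textit{Soient $p\neq2$ et $m\ge1$. En retirant d'un domaine born\'e r\'egulier quelconque un nombre fini de petites boules convenables, on obtient un domaine o\`u le probl\`eme a au moins $m+1$ solutions pour $\lambda=\lambda^*$.}\medskip

\textbf{Th\'eor\`eme 2} \textit{Si $p\neq2$, il existe un domaine du m\^eme type o\`u la branche minimale est discontinue en un point $\hat\lambda<\lambda^*$. Pour $\lambda=\hat\lambda$ il y a deux solutions born\'ees semi-stables.}\medskip

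\textbf{Th\'eor\`eme 3} \textit{Dans une boule, si $p>2$, la solution est unique pour $\lambda=\lambda^*$, et toute solution radiale semi-stable est minimale.}\medskip

Les trous cr\'eent \`a la limite un terme d'absorption $V(x)v^{p-1}$. Un premier changement d'inconnue transforme $V$ en une donn\'ee additive et permet de le construire. Un second donne la continuit\'e de $\lambda^*$ dans ce passage \`a la limite.

\section{Introduction and main results}

This paper is concerned with the problem
\begin{equation}
-\Delta_p v=\lambda f(v)\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega,\qquad f=(1+g)^{p-1},\label{P}
\end{equation}
where $\Omega\subset\mathbb{R}^N$ is a smooth bounded domain, $1<p<N$ and $\lambda>0$. We always assume that $g\in C^2([0,\infty))$ is increasing, and
\begin{equation}
g(0)=0,\qquad g''>0\ \text{ on }(0,\infty),\qquad\liminf_{s\to\infty}sg'(s)/g(s)>1.\label{H}
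\end{equation}

\noindent\textbf{The model examples.}

1. $f(v)=e^v$, that is, $1+g(v)=e^{v/(p-1)}$.

2. $f(v)=(1+v)^Q$ with $Q>p-1$, that is, $1+g(v)=(1+v)^{Q/(p-1)}$.\medskip

By a \textit{solution} we mean a function $0\le v\in W_0^{1,p}(\Omega)$, with $f(v)\in L^1(\Omega)$, which satisfies the equation for test functions in $W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$. Following \cite{CaSa}, it is \textit{semi-stable} if
\begin{equation}
\lambda\int_\Omega f'(v)\psi^2\le\int_{\{\nabla v\neq0\}}|\nabla v|^{p-2}\Big(|\nabla\psi|^2+(p-2)\frac{(\nabla v\cdot\nabla\psi)^2}{|\nabla v|^2}\Big)\label{stab}
\end{equation}
for all $\psi\in W_0^{1,p}(\Omega)$. When $p<2$ one only takes those $\psi$ for which $|\psi|\le Cv$ and $|\nabla\psi|\le C|\nabla v|$ for some $C$.

There is an extremal parameter $\lambda^*\in(0,\infty)$ such that (\ref{P}) has a bounded minimal solution $\underline v_\lambda$ for $\lambda<\lambda^*$, and no solution for $\lambda>\lambda^*$. The functions $\underline v_\lambda$ are semi-stable and increase to the extremal solution $v^*=\underline v_{\lambda^*}$, see \cite{CaSa}, \cite{AB}. For $p=2$ the theory has two further basic properties, valid in every smooth bounded domain:\smallskip

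(A) $v^*$ is the only solution for $\lambda=\lambda^*$ (Martel \cite{Ma}).

(B) Every semi-stable solution is minimal, and the branch $\lambda\mapsto\underline v_\lambda$ is continuous, see \cite{CrRa}, \cite{BV}, \cite{Du}.\smallskip

\noindent Property (B) contains the criterion of Brezis and V\'azquez \cite{BV}: an unbounded semi-stable solution is the extremal one.

For $p\neq2$ much is known on the regularity of $v^*$, see \cite{GPP}, \cite{CaSa}, \cite{AB}, \cite{CMS}. But the proofs of (A) and (B) combine the convexity of $f$ with the linearity of the operator. To our knowledge these properties have been extended only in a ball. The closest result is due to Cabr\'e and Sanch\'on \cite{CaSa}, who characterized the radial semi-stable solutions for $1<p<2$ and $f$ convex; see also \cite{CES} for singular sources, and \cite{JS} for the radial solutions with source $e^v$. The case of a ball with $p>2$ and the case of a general domain were left open.

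Our main result is that (A) fails for \textbf{every} $p\neq2$ and \textbf{every} source satisfying (\ref{H}).

\begin{theorem}\label{T1}
Assume $p\neq2$. Let $D\subset\mathbb{R}^N$ be any smooth bounded domain and let $m\ge1$. There exists a smooth domain $\Omega$, obtained by removing from $D$ finitely many disjoint closed balls of arbitrarily small total volume, such that problem (\ref{P}) has \textbf{at least $m+1$ solutions for $\lambda=\lambda^*$}. If $f(v)=e^v$ and $N<p+4p/(p-1)$, these solutions can be taken in $C^1(\overline\Omega)$.
\end{theorem}

Both assertions of (B) fail as well, even among bounded solutions.

\begin{theorem}\label{T2}
Assume $p\neq2$. For any $D$ there exist a domain $\Omega$ of the same form and $\hat\lambda\in(0,\lambda^*)$ such that $\lambda\mapsto\underline v_\lambda\in L^1(\Omega)$ is \textbf{discontinuous} at $\hat\lambda$. For $\lambda=\hat\lambda$, problem (\ref{P}) has two distinct \textbf{bounded semi-stable} solutions.
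\end{theorem}

In a ball with $p>2$ the answer is positive.

\begin{theorem}\label{T3}
Assume that $p>2$ and $\Omega$ is a ball. Then:

(i) $v^*$ is the \textbf{unique} solution of (\ref{P}) for $\lambda=\lambda^*$, radial or not;

(ii) every radial semi-stable solution is minimal. In particular, if it is unbounded, then $\lambda=\lambda^*$ and it equals $v^*$.
\end{theorem}

The method comes from Abdel Hamid and Bidaut-V\'eron \cite{AB}, who obtain information on (\ref{P}) by passing to an equation with a gradient term of natural growth. We apply their correlation in two ways to
\begin{equation}
-\Delta_pv+V(x)v^{p-1}=\lambda f(v)\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega,\label{PV}
\end{equation}
which is the limit of (\ref{P}) in finely perforated domains. The unknown $U=\ln v$ satisfies
\begin{equation}
-\Delta_pU=(p-1)|\nabla U|^p+\lambda k(U)-V(x),\qquad k(U)=e^{-(p-1)U}f(e^U).\label{PU}
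\end{equation}
Here $V$ has become an \textbf{additive datum}. Near the minimum of $k$, equation (\ref{PU}) reduces to a model with a quadratic source and an arbitrary right-hand side, on which the construction is made. The second unknown is
\[
u=H(v)=\int_0^v\frac{ds}{1+g(s)}.
\]
As in \cite{AB}, replacing $u$ by $(1-\varepsilon)u$ produces a bounded supersolution; for $p=2$ this device goes back to \cite{BCMR}. It allows us to follow $\lambda^*$ through the perforation without any $L^\infty$ bound on the extremal solutions, and a variant of it gives Theorem \ref{T3}(i).

\begin{remark}
The condition $p\neq2$ enters the construction at one place only, Step 1 of Lemma \ref{prof}. Around a function which is constant on an interval, the diffusion term has degree $p-1$ in the perturbation, while the source has degree $1$. This mismatch was used in \cite{DEM} and \cite{FHTT} to obtain nonuniqueness for $-\Delta_pv=\lambda|v|^{p-2}v+h(x)$ with suitable sign-changing $h$. Problem (\ref{P}) contains no datum, and only the domain is at our disposal.
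\end{remark}

\begin{remark}
The solutions of Theorem \ref{T2} are bounded. We do not decide whether an \textbf{unbounded} semi-stable solution can fail to be extremal in a general domain. We also leave aside convex domains and the range $p\ge N$.
\end{remark}

\section{Proofs of the main results}

Fix a smooth bounded domain $D$. A \textit{pair} $\pi=(\Omega,V)$ consists of a smooth domain $\Omega\subset D$ and a function $0\le V\in C(\overline D)$. Functions of $W_0^{1,p}(\Omega)$ are extended by $0$. We set
\[
A_\pi v=-\Delta_pv+V|v|^{p-2}v,\qquad E_\pi(v)=\int_\Omega(|\nabla v|^p+V|v|^p),
\]
with $E_\pi=\infty$ on $L^p(D)\setminus W_0^{1,p}(\Omega)$. For $0\le h\in L^\infty(D)$, let $S_\pi h\in W_0^{1,p}(\Omega)$ be the solution of $A_\pi v=h$. It belongs to $C^1(\overline\Omega)$ by \cite{Li}, and it is positive in $\Omega$ if $h>0$, by \cite{Va}. Solutions of (\ref{PV}) are defined as above. Supersolutions are nonnegative, belong to $W^{1,p}(\Omega)$, and need not vanish on $\partial\Omega$.

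We use the weak comparison principle and the following consequence of Picone's inequality \cite{AH}. If $v\in W^{1,p}(\omega)$ is locally bounded below by positive constants and $-\Delta_pv\ge Wv^{p-1}$ in $\omega$, with $W$ bounded, then
\begin{equation}
\int_\omega W|\phi|^p\le\int_\omega|\nabla\phi|^p\qquad\text{for all }\phi\in W_0^{1,p}(\omega).\label{pic}
\end{equation}

Write $G=1+g$ and $F(s)=\int_0^sf$. By (\ref{H}) we have $H(\infty)<\infty$, $g'(\infty)=\infty$, and $sf(s)\ge\theta F(s)-C$ for some $\theta>p$. The function $sg'(s)-G(s)$ has a positive derivative on $(0,\infty)$ and vanishes at exactly one point $s_*$. Hence $k$ decreases up to $U_*=\ln s_*$ and increases afterwards, and
\[
k_*:=k(U_*)>0,\qquad k'(U_*)=0,\qquad k''(U_*)>0.
\]

If (\ref{PV}) has a bounded supersolution, monotone iteration from $0$ gives a bounded solution $\underline v_\lambda(\pi)$, which lies below every supersolution. Let $\lambda^*(\pi)$ be the supremum of these $\lambda$. It is positive, since $S_\pi1$ is a supersolution for small $\lambda$. By (\ref{pic}),
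\begin{equation}
\lambda^*(\pi)\,k_*\int_D|\phi|^p\le E_\pi(\phi)\qquad\text{for all }\phi\in L^p(D).\label{upper}
\end{equation}

As in \cite{CaSa}, $\underline v_\lambda$ minimizes $J_\lambda(w)=\frac1pE_\pi(w)-\lambda\int F(w)$ on the set $\{0\le w\le\underline v_\lambda\}$. Indeed, replace $f(s)$ by $f(\min(s^+,\underline v_\lambda(x)))$. A global minimizer of the modified functional lies in this set by comparison, so it solves (\ref{PV}) and equals $\underline v_\lambda$. In particular $J_\lambda(\underline v_\lambda)\le0$. Every solution satisfies $E_\pi(v)=\lambda\int vf(v)$. Thus $v=\underline v_\lambda$ satisfies $\int vf(v)\le p\int F(v)$, and therefore
\begin{equation}
\int_Dvf(v)\le C_0,\qquad C_0=C_0(p,f,|D|).\label{contr}
\end{equation}
We call a solution \textit{controlled} if it satisfies (\ref{contr}).

We need four lemmas. Part (i) of the first one is the argument of \cite{AB}, with a potential added.

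\begin{lemma}\label{change}
Let $c\ge0$ and $0\le v\in W_0^{1,p}(\Omega)$. Assume that
$A_\pi v\ge\lambda f(v+c\min(v,1))$, the right-hand side being in $L^1(\Omega)$. Then

(i) $\lambda\le\lambda^*(\pi)$;

(ii) if $c>0$, then $\lambda<\lambda^*(\pi)$.
\end{lemma}

\textbf{Proof.} Set $\sigma(s)=s+c\min(s,1)$ and, for $\kappa>0$ to be chosen,
\[
\Phi(s)=H^{-1}\Big(\kappa\int_0^s\frac{d\tau}{G(\sigma(\tau))}\Big).
\]
Then $\Phi'=\kappa G(\Phi)/G(\sigma)$, and $\Phi''$ has the sign of $\kappa g'(\Phi)-\sigma'g'(\sigma)$. Suppose that $\Phi$ is defined, bounded and concave on $[0,\infty)$. Take the test function $\Phi'(\min(v,l))^{p-1}\phi$ with $\phi\ge0$, drop the term containing $\Phi''$, and let $l\to\infty$. Since $s\Phi'(s)\le\Phi(s)$, we get
\[
A_\pi\Phi(v)\ge\lambda\Phi'(v)^{p-1}f(\sigma(v))=\kappa^{p-1}\lambda f(\Phi(v)).
\]
Hence $\kappa^{p-1}\lambda\le\lambda^*(\pi)$.

For (i) we may assume $c=0$. Any $\kappa<1$ is then admissible, since $\Phi=H^{-1}(\kappa H)$ is bounded and $\Phi(s)\le s$.

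For (ii), we have $\int_0^\infty d\tau/G(\sigma(\tau))<H(\infty)$, so $\Phi$ is bounded uniformly for $\kappa$ close to $1$. On $(0,1)$ we have $\sigma'=1+c$ and $H(\Phi)=\kappa H(\sigma)/(1+c)$. Thus $\Phi\le\sigma$ and $\Phi''\le0$ there, provided $\kappa\le1+c$. On $[1,\infty)$ the inequality $\kappa g'(\Phi(s))<g'(s+c)$ holds for $\kappa=1$, because then $\Phi(s)\le s$. It persists for $\kappa$ close to $1$, because $\Phi$ stays bounded and $g'(\infty)=\infty$. So some $\kappa>1$ is admissible.\hfill$\square$\medskip

We write $\pi_j\to\pi$ when $E_{\pi_j}$ $\Gamma$-converges to $E_\pi$ in $L^p(D)$. These functionals are equicoercive, so their minimizers converge. This gives $S_{\pi_j}h_j\to S_\pi h$ in $L^p(D)$ whenever the $h_j$ are uniformly bounded and tend to $h$ in $L^1(D)$.

\begin{lemma}\label{comp}
Let $\pi_j\to\pi=(\Omega,V)$.

(i) Let $v_j$ be controlled solutions for $(\pi_j,\lambda_j)$, with $\lambda_j\to\lambda>0$. Then a subsequence converges in $L^p(D)$ to a controlled solution for $(\pi,\lambda)$.

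(ii) If $\lambda<\lambda'<\lambda^*(\pi)$, then $\underline v_\lambda(\pi_j)$ exists for large $j$, and $\underline v_\lambda(\pi_j)\le\underline v_{\lambda'}(\pi)+o(1)$ uniformly in $D$.

(iii) $\lambda^*(\pi_j)\to\lambda^*(\pi)$.
\end{lemma}

\textbf{Proof.} (i) The energies $E_{\pi_j}(v_j)$ are bounded. Up to a subsequence, $v_j\to v$ in $L^p(D)$ and a.e., and $v$ satisfies (\ref{contr}). By (\ref{contr}) and Vitali's theorem, $h_j=\lambda_jf(v_j)$ tends to $h=\lambda f(v)$ in $L^1(D)$.

Let $v_{j,l}=S_{\pi_j}\min(h_j,l)$. Then $v_{j,l}\le v_j$ and $E_{\pi_j}(v_{j,l})\le\lambda_jC_0$. Testing the difference of the two equations with $\min(v_j-v_{j,l},1)$ gives
\[
\int_{\{v_j-v_{j,l}<1\}}\big(|\nabla v_j|^{p-2}\nabla v_j-|\nabla v_{j,l}|^{p-2}\nabla v_{j,l}\big)\cdot\nabla(v_j-v_{j,l})\le\int_D(h_j-l)^+.
\]
By the usual monotonicity inequalities and the energy bounds, $\min(v_j-v_{j,l},1)$ tends to $0$ in $W_0^{1,p}(D)$ as $l\to\infty$, uniformly in $j$. Letting $j\to\infty$, we find that $w_l=S_\pi\min(h,l)$ increases to $v$. The $w_l$ are bounded in $W_0^{1,p}(\Omega)$, so they converge weakly to $v$ in this space. Moreover $\langle A_\pi w_l,w_l-v\rangle\le0$, so the convergence is strong. Hence $A_\pi v=h$.

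Taking $\pi_j=\pi$, we recover that $v^*(\pi)=\lim_{\lambda\nearrow\lambda^*(\pi)}\underline v_\lambda(\pi)$ is a controlled solution for $\lambda^*(\pi)$. It lies below every other solution for this parameter.

(ii) Let $v=\underline v_{\lambda'}(\pi)$, which is uniformly continuous on $\mathbb{R}^N$, and let $w_j=S_{\pi_j}(\lambda'f(v))$. Then $w_j\to v$ in $L^p$. The extension of $w_j\ge0$ by zero satisfies $-\Delta_pw_j\le C$ in $\mathbb{R}^N$. Apply the local maximum estimate for subsolutions \cite{Se} to $(w_j-\sup_{B_{2r}}v)^+$, on concentric balls $B_r\subset B_{2r}$:
\[
\sup_{B_r}w_j\le\sup_{B_{2r}}v+Cr^{-N/p}\|w_j-v\|_{L^p}+Cr^{p/(p-1)}.
\]
As $r$ is arbitrary, $w_j\le v+o(1)$ uniformly. Thus $\lambda f(w_j)\le\lambda'f(v)$ for large $j$, and $w_j$ is a bounded supersolution for $(\pi_j,\lambda)$.

(iii) Part (ii) gives $\liminf\lambda^*(\pi_j)\ge\lambda^*(\pi)$. The sequence $\lambda^*(\pi_j)$ is bounded, by (\ref{upper}) applied to a recovery sequence. By (i), applied to $v^*(\pi_j)$, there is a solution for $\pi$ at each of its limit points. By Lemma \ref{change}(i) these limit points are at most $\lambda^*(\pi)$.\hfill$\square$\medskip

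Let $V\in C(\overline D)$ be positive and let $n$ be large. For $\xi\in n^{-1}\mathbb{Z}^N$, let $Q_\xi$ be the closed cube of center $\xi$ and side $1/n$. Define the smooth domain
\[
\Omega_n[V]=D\setminus\bigcup_{Q_\xi\subset D}\overline B(\xi,r_\xi),\qquad c_pr_\xi^{N-p}=n^{-N}V(\xi),
\]
where $c_p$ is the $p$-capacity of the unit ball in $\mathbb{R}^N$. Note that $nr_\xi\to0$, so the total volume of the holes tends to $0$. The next lemma is the classical result of Cioranescu and Murat \cite{CiMu}, see \cite{DaMu} for the nonlinear theory. We include a proof because our radii vary.

\begin{lemma}\label{holes}
If $V_n\to V>0$ in $C(\overline D)$, then $(\Omega_n[V_n],0)\to(D,V)$.
\end{lemma}

\textbf{Proof.} Let $\tau_n\to0$ slowly, so that $nr_\xi/\tau_n\to0$. Let $O_n$ be the union of the balls $B_\xi=B(\xi,\tau_n/n)$. Then $|O_n|\to0$.

Let $v_n\in W_0^{1,p}(\Omega_n[V_n])$ converge weakly to $v$ in $W_0^{1,p}(D)$, and let $m_\xi$ be the mean value of $v_n$ on $\partial B_\xi$. Averaging on spheres, and the Poincar\'e and trace inequalities, give
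\[
\int_{B_\xi}|\nabla v_n|^p\ge n^{-N}V_n(\xi)|m_\xi|^p,\qquad
\int_{Q_\xi}|v_n-m_\xi|^p\le C(\tau_n)n^{-p}\int_{Q_\xi}|\nabla v_n|^p.
\]
We may assume $C(\tau_n)n^{-p}\to0$. Then $\liminf\int_{O_n}|\nabla v_n|^p\ge\int_DV|v|^p$. Also $\chi_{D\setminus O_n}\nabla v_n$ converges weakly to $\nabla v$, so $\liminf\int_{D\setminus O_n}|\nabla v_n|^p\ge\int_D|\nabla v|^p$. This is the lower bound.

For the upper bound it suffices, by density, to consider $v\in C_c^\infty(D)$. Take $v_n=v(1-e_n)$, where $e_n$ is the sum of the $p$-capacitary potentials of the balls $\overline B(\xi,r_\xi)$ relative to $B_\xi$. Since $\int_{B_\xi}|\nabla e_n|^p=(1+o(1))n^{-N}V_n(\xi)$, we obtain $\int|\nabla v_n|^p\to\int(|\nabla v|^p+V|v|^p)$.\hfill$\square$\medskip

The last lemma is the core of the construction. A \textit{profile} is an even function $w\in C^1(\mathbb{R})$ whose flux $q_w=-|w'|^{p-2}w'$ is of class $C^1$ and has compact support. It is determined by $w(0)$ and by the odd function $q_w$, both of which can be prescribed freely. We fix a profile $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. For $\vartheta>0$ we set
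\[
\mathcal{A}(w)=q_w'-\vartheta w^2=-\Delta_pw-\vartheta w^2.
\]

\begin{lemma}\label{prof}
Let $p\neq2$. There exist positive numbers $\vartheta,a,b,c,\ell$ and profiles $Z_t,Y_t$, $t\ge0$, such that:

(i) $Z_t$, $Y_t$, their fluxes and the derivatives of their fluxes are bounded independently of $t$, and $t\mapsto(Z_t,q_{Z_t},q'_{Z_t})$ is continuous in the uniform norm;

(ii) $Z_0\equiv-b$; $Z_t=a$ on $[-t,t]$ when $t\ge1$; and for all $t$, $Z_t(\rho)=-b$ and $Y_t(\rho)=0$ when $|\rho|\ge t+\ell$;

(iii) $\mathcal{A}(Y_t)\ge\mathcal{A}(Z_t)+c$ on $\mathbb{R}$.
\end{lemma}

No order between $Y_t$ and $Z_t$ is required, and $Y_t$ need not be continuous in $t$.\smallskip

\textbf{Proof.} By evenness we work on $[0,\infty)$.

\textit{Step 1: failure of Sturm's comparison theorem.} Choose a nondecreasing profile $\psi_-$, constant near $0$, with a zero $\rho_0>0$ at which $\psi_-'>0$ and $q_{\psi_-}'>0$. To obtain it, take for $-q_{\psi_-}$ a nonnegative bump supported in $(0,\infty)$, take $\rho_0$ where the bump has negative derivative, and adjust the additive constant. Then $\psi_-<0$ on $[0,\rho_0)$. For $\Lambda>0$ large we thus have $q'_{\psi_-}>\Lambda\psi_-$ on $[0,\rho_0]$, hence on $[0,\rho_1]$ for some $\rho_1>\rho_0$. After dilating the variable and changing $\Lambda$, we may assume $\rho_1=1$. Note that $\psi_-\ge\psi_-(1)>0$ on $[1,\infty)$.

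Next choose a positive profile $\psi_+$ with $q'_{\psi_+}>0$ on $[0,1]$. Multiplying $\psi_+$ by $\kappa>0$ multiplies $q'_{\psi_+}/\psi_+$ by $\kappa^{p-2}$. \textbf{Since $p\neq2$}, we may assume that $q'_{\psi_+}>\Lambda\psi_+$ on $[0,1]$.

Write $q_\pm=q_{\psi_\pm}$. Both $\psi_\pm$ have a positive lower bound on $[1,\infty)$. So there are $K,c,\nu_0>0$ such that
\begin{equation}
q_\pm'-\Lambda\psi_\pm\ge4c\ \text{ on }[0,1+\nu_0],\qquad q_\pm'+K\psi_\pm\ge4c\ \text{ on }[1,\infty).\label{sturm}
\end{equation}
Fix $\vartheta>0$ with $\vartheta\psi_\pm^2\le c$, and set $a=\Lambda/(2\vartheta)$, $b=K/(2\vartheta)$.

\textit{Step 2: raising a plateau.} For $0<\nu\le\nu_0$, let $\Theta$ be a nonincreasing profile equal to $1$ on $[0,1]$ and to $0$ on $[1+\nu,\infty)$. For $0\le t\le1$ set
\[
Z_t=-b+t(a+b)\Theta.
\]
Let $Y_t^\pm$ be the profile with flux $q_{Z_t}+q_\pm$ and with $Y_t^\pm(0)=Z_t(0)+\psi_\pm(0)$. Put $d=Y_t^\pm-Z_t$.

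Outside $[1,1+\nu]$ we have $d'=\psi_\pm'$. On this interval, for every $\gamma>0$,
\[
|d'|\le\gamma|Z_t'|+C_\gamma|\psi_\pm'|,
\]
where $C_\gamma$ depends only on $\gamma$ and $p$; this follows from the continuity and homogeneity of the inverse of $s\mapsto|s|^{p-2}s$. Hence $|d-\psi_\pm|\le\gamma(a+b)+C'_\gamma\nu$. So $d\to\psi_\pm$ as $\nu\to0$, uniformly in $\rho$ and $t$. We fix $\nu$ so small that
\[
\mathcal{A}(Y_t^\pm)-\mathcal{A}(Z_t)=q_\pm'-2\vartheta Z_td-\vartheta d^2\ge q_\pm'-2\vartheta Z_t\psi_\pm-2c.
\]
Now $2\vartheta Z_t\le\Lambda$ everywhere, and $2\vartheta Z_t=-K$ on $[1+\nu,\infty)$. By (\ref{sturm}), the right-hand side is at least $2c$ wherever $\psi_\pm>0$. It is also at least $2c$ on $[0,1]$ when $t=1$, since $2\vartheta Z_1=\Lambda$ there. Therefore
\[
\mathcal{A}(Y_t^+)\ge\mathcal{A}(Z_t)+2c\quad(0\le t\le1),\qquad\mathcal{A}(Y_1^-)\ge\mathcal{A}(Z_1)+2c.
\]
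We take $Y_t=Y_t^+$ for $t<1$.

\textit{Step 3: widening the plateau.} The functions $Z_1$ and $Y_1^-$ are constant near $0$. For $t\ge1$ we may thus define the profiles
\[
Z_t(\rho)=Z_1((|\rho|-t+1)^+),\qquad Y_t(\rho)=Y_1^-((|\rho|-t+1)^+),
\]
and they satisfy the same inequality.

Finally, there is $\ell_0$ such that, for all $t\ge0$ and $\rho\ge t+\ell_0$, we have $Z_t=-b$ and $Y_t$ equals a constant $\gamma_t$. There we replace $Y_t$ by $\gamma_t\zeta((\rho-t-\ell_0)/\ell_1)$. This does not increase $Y_t^2$, and it changes $q'_{Y_t}$ by $O(\ell_1^{-p})$. For $\ell_1$ large, (i)--(iii) hold with $\ell=\ell_0+\ell_1$.\hfill$\square$\medskip

\textbf{Proof of Theorem \ref{T1}.}

\textit{Step 1: from the profiles to equation (\ref{PU}).} Let $\mu=k''(U_*)/(2\vartheta)$. Given $\varepsilon>0$, define $L$ by $\varepsilon^{p-1}L^{-p}=\mu\varepsilon^2$. To a profile $w$ we associate $U(\rho)=U_*+\varepsilon w(\rho/L)$. This function solves (\ref{PU}) on $\mathbb{R}$, with $\lambda=1$ and with the datum
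\[
\mathcal{V}[w]=k(U)+\Delta_pU+(p-1)|U'|^p=k_*-\mu\varepsilon^2\mathcal{A}(w)(\cdot/L)+o(\varepsilon^2).
\]
Here the gradient term is $O(\varepsilon^3)$. By Lemma \ref{prof}(i), the remainder is uniform for $w=Z_t$ or $Y_t$ and all $t\ge0$. Using Lemma \ref{prof}(iii), we fix $\varepsilon$ and then $\eta>0$ so small that, for all $t\ge0$,
\[
\hat V_t:=\mathcal{V}[Z_t]\ge k_*/2,\qquad\hat V_t-\mathcal{V}[Y_t]\ge4\eta\,k(U_*+\varepsilon Y_t(\cdot/L)).
\]
Return to the unknown $v$ by setting $\hat z_t=s_*e^{\varepsilon Z_t(\cdot/L)}$ and $\hat y_t=s_*e^{\varepsilon Y_t(\cdot/L)}$. On $\mathbb{R}$ we obtain
\begin{equation}
-\Delta_p\hat z_t+\hat V_t\hat z_t^{\,p-1}\le f(\hat z_t),\qquad-\Delta_p\hat y_t+\hat V_t\hat y_t^{\,p-1}\ge(1+4\eta)f(\hat y_t).\label{oneD}
\end{equation}
For $|\rho|\ge(t+\ell)L$ these functions are constant:
\[
\hat z_t=s_0:=s_*e^{-\varepsilon b},\qquad\hat y_t=s_*,\qquad\hat V_t=V_\infty:=k(\ln s_0).
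\]
Moreover $\hat z_0\equiv s_0$ and $\hat V_0\equiv V_\infty$. Since $s_0<s_*$,
\begin{equation}
V_\infty s^{p-1}\le f(s)\qquad\text{for }0\le s\le s_0.\label{low}
\end{equation}
Hence (\ref{oneD}) remains true for $-1\le t\le0$ if we set $\hat z_t=(1+t)s_0$, $\hat y_t=\hat y_0$ and $\hat V_t=V_\infty$.

We now fix $T\ge1$ so large that the first Dirichlet eigenvalue of $-\Delta_p$ in a ball of $\mathbb{R}^N$ of radius $TL$ is smaller than $\eta k_*$.

\textit{Step 2: a family of potentials in $D$.} Let $R>4(T+\ell)L$, and put $\rho_i=|x|-iR$ for $i=1,\dots,m$. For $\mathbf{t}=(t_1,\dots,t_m)$ in the cube $I=[-1,T]^m$, define
\[
V_{\mathbf{t}}(x)=\hat V_{t_i}(\rho_i),\qquad y_{\mathbf{t}}(x)=\hat y_{t_i}(\rho_i)\qquad\text{on the shell }|\rho_i|\le R/2,
\]
and $V_{\mathbf{t}}=V_\infty$, $y_{\mathbf{t}}=s_*$ outside these $m$ shells. Define also
\[
z^i_{\mathbf{t}}(x)=\hat z_{t_i}(\rho_i)\,\zeta(\rho_i/R).
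\]
The functions $V_{\mathbf{t}}>0$ and $z^i_{\mathbf{t}}$ are continuous in $(x,\mathbf{t})$.

On the shells, the radial $p$-Laplacian of $y_{\mathbf{t}}$ and $z^i_{\mathbf{t}}$ differs from the one-dimensional one by $O(1/R)$. Where $R/4\le|\rho_i|\le R/2$, we have $\Delta_pz^i_{\mathbf{t}}=O(R^{-p})$ and (\ref{low}) applies. Since $f\ge1$, we can fix $R$ so large that, for all $\mathbf{t}$ and $i$,
\begin{equation}
\begin{aligned}
-\Delta_pz^i_{\mathbf{t}}+V_{\mathbf{t}}(z^i_{\mathbf{t}})^{p-1}&\le(1+\eta)f(z^i_{\mathbf{t}}),\\
-\Delta_py_{\mathbf{t}}+V_{\mathbf{t}}\,y_{\mathbf{t}}^{p-1}&\ge(1+3\eta)f(y_{\mathbf{t}})
\end{aligned}
\qquad\text{in }\mathbb{R}^N.\label{bar}
\end{equation}
Translating and dilating the domain only rescales $\lambda$ in (\ref{P}). We may therefore assume that $D$ contains $\mathcal{B}=\overline B(0,(m+1)R)$. Put $\pi_{\mathbf{t}}=(D,V_{\mathbf{t}})$ and $\lambda_0=1+2\eta$. The second inequality in (\ref{bar}) shows that
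\begin{equation}
\lambda^*(\pi_{\mathbf{t}})\ge1+3\eta>\lambda_0\qquad\text{for all }\mathbf{t}\in I.\label{lam}
\end{equation}

\textit{Step 3: a gap.} Set
\[
M_i(\mathbf{t},v)=\int_D(z^i_{\mathbf{t}}-v)^+.
\]
We claim that there is $\delta>0$ such that every solution $v$ for $\pi_{\mathbf{t}}$, with $\mathbf{t}\in I$ and $\lambda\ge\lambda_0$, satisfies for each $i$
\begin{equation}
M_i(\mathbf{t},v)\notin(0,\delta],\qquad\text{and}\qquad M_i(\mathbf{t},v)>\delta\ \text{ if }t_i=T.\label{gap}
\end{equation}

Suppose that the first assertion fails. Then for some $i$ there are $\mathbf{t}_j\to\mathbf{t}$ and solutions $v_j$ with $0<M_i(\mathbf{t}_j,v_j)\to0$. Write $z_j=z^i_{\mathbf{t}_j}$ and $z=z^i_{\mathbf{t}}$. The uniformly bounded functions $\min(v_j,z_j)$ tend to $z$ in $L^1(D)$. Hence
\[
v_j\ge w_j:=S_{\pi_{\mathbf{t}_j}}\big(\lambda_0f(\min(v_j,z_j))\big)\longrightarrow w:=S_{\pi_{\mathbf{t}}}(\lambda_0f(z)).
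\]
Since $w_j$ and $\Delta_pw_j$ are uniformly bounded, the interior H\"older estimate \cite{Se} makes the convergence uniform on $\mathcal{B}$. By (\ref{bar}), homogeneity and comparison,
\[
w\ge\big(\lambda_0/(1+\eta)\big)^{1/(p-1)}z.
\]
Also $w>0$ in $D$. So $w>z$ on the compact set $\mathcal{B}$, which contains the supports of all the $z_j$. It follows that $v_j\ge z_j$ for large $j$, contrary to $M_i(\mathbf{t}_j,v_j)>0$.

It remains to exclude $M_i(\mathbf{t},v)=0$ when $t_i=T$. On the annulus $|\rho_i|\le TL$ we would have $v\ge s_1:=s_*e^{\varepsilon a}>s_*$ and $V_{\mathbf{t}}=k(\ln s_1)\le k(\ln v)$. Therefore
\[
-\Delta_pv=(\lambda k(\ln v)-V_{\mathbf{t}})v^{p-1}\ge2\eta k_*v^{p-1}
\]
in a ball of radius $TL$. This contradicts (\ref{pic}) and the choice of $T$.

\textit{Step 4: replacing the potentials by holes.} Let $\Omega_{\mathbf{t}}=\Omega_n[V_{\mathbf{t}}]$, identified with the pair $(\Omega_{\mathbf{t}},0)$. For $n$ large, the following holds for all $\mathbf{t}\in I$: we have $\lambda^*(\Omega_{\mathbf{t}})>\lambda_0$, and every controlled solution of (\ref{P}) in $\Omega_{\mathbf{t}}$ with $\lambda\ge\lambda_0$ satisfies, for each $i$,
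\begin{equation}
M_i(\mathbf{t},v)\neq\delta,\qquad M_i(\mathbf{t},v)>\delta\ \text{ if }t_i=T,\qquad M_i(\mathbf{t},v)=0\ \text{ if }t_i=-1.\label{gapn}
\end{equation}
The last assertion is obvious, since $z^i_{\mathbf{t}}=0$ when $t_i=-1$. Suppose that one of the others fails along a sequence $n\to\infty$, at points $\mathbf{t}_n\to\mathbf{t}$. By Lemma \ref{holes} the corresponding pairs converge to $\pi_{\mathbf{t}}$. By Lemma \ref{comp}(iii) their extremal parameters tend to $\lambda^*(\pi_{\mathbf{t}})$, so by (\ref{lam}) they eventually exceed $\lambda_0$. By Lemma \ref{change}(i) the parameters $\lambda$ of the solutions are bounded. Lemma \ref{comp}(i) then gives a solution for $\pi_{\mathbf{t}}$ which violates (\ref{gap}).

We fix such an $n$, as large as we wish. The centers of the holes are now fixed, and their radii are positive continuous functions of $\mathbf{t}$. If $\mathbf{t}_j\to\mathbf{t}$, then $\Omega_{\mathbf{t}_j}$ is the image of $\Omega_{\mathbf{t}}$ under diffeomorphisms of $\overline D$ tending to the identity in $C^1$. So $(\Omega_{\mathbf{t}_j},0)\to(\Omega_{\mathbf{t}},0)$, and Lemma \ref{comp} applies to this family too.

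\textit{Step 5: conclusion.} For $\Sigma\subset\{1,\dots,m\}$, let $C_\Sigma$ be the set of those $\mathbf{t}\in I$ for which problem (\ref{P}) in $\Omega_{\mathbf{t}}$, with $\lambda=\lambda^*(\Omega_{\mathbf{t}})$, has a controlled solution $v$ such that
\[
\{i:M_i(\mathbf{t},v)<\delta\}=\Sigma.
\]
These sets cover $I$, because the extremal solution is controlled. They are closed, by Lemma \ref{comp}(i), (iii) and the first assertion of (\ref{gapn}). The set $C_\Sigma$ misses the face $\{t_i=T\}$ if $i\in\Sigma$, and it misses the face $\{t_i=-1\}$ if $i\notin\Sigma$.

Lebesgue's covering theorem \cite[Chapter IV]{HW} states that if finitely many closed sets cover an $m$-dimensional cube, and none of them meets two opposite faces, then some point belongs to at least $m+1$ of them. At such a point $\mathbf{t}$ we obtain $m+1$ solutions in $\Omega_{\mathbf{t}}$ for $\lambda=\lambda^*(\Omega_{\mathbf{t}})$. They are distinct, since they correspond to distinct sets $\Sigma$.

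Finally let $f(v)=e^v$ and $N<p+4p/(p-1)$. Choose $0<\alpha<2/(p-1)$ with $1+2\alpha>N/p$. For a bounded minimal solution $v$, take $\psi=e^{\alpha v}-1$ in (\ref{stab}) and test the equation with $e^{2\alpha v}-1$, as in \cite{CrRa}, \cite{GPP}. This gives
\[
\int_\Omega e^v(e^{\alpha v}-1)^2\le\frac{(p-1)\alpha}{2}\int_\Omega e^v(e^{2\alpha v}-1),
\]
whence $\int_De^{(1+2\alpha)v}\le C(p,\alpha,|D|)$. This bound passes to a.e. limits, so we may add it to the definition of $C_\Sigma$. The solutions obtained then have $\Delta_pv\in L^r(\Omega)$ with $r>N/p$. They are bounded, hence in $C^1(\overline\Omega)$ by \cite{Li}.\hfill$\square$\medskip

\textbf{Proof of Theorem \ref{T2}.} Use the domains $\Omega_t$ of Step 4 with $m=1$. Write $M=M_1$ and $v_t^*=v^*(\Omega_t)$. The set
\[
\mathcal{O}=\{t\in[-1,T]:M(t,v_t^*)<\delta\}
\]
contains $-1$ but not $T$. Its complement is closed. Indeed, let $t_j\notin\mathcal{O}$ tend to $t$. By Lemma \ref{comp}, a subsequence of $v^*_{t_j}$ tends to a solution $v$ for $\lambda^*(\Omega_t)$. Then $v_t^*\le v$, so $M(t,v_t^*)\ge M(t,v)\ge\delta$.

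By connectedness $\mathcal{O}$ is not closed. So there are $t_j\in\mathcal{O}$ tending to some $t\notin\mathcal{O}$, and $M(t,v_t^*)>\delta$ by (\ref{gapn}). Lemma \ref{comp}(ii) gives $\underline v_{\lambda_0}(\Omega_{t_j})\le v_t^*+o(1)$. Hence $M(t_j,\underline v_{\lambda_0}(\Omega_{t_j}))>\delta$ for large $j$. Fix such a $j$ and take $\Omega=\Omega_{t_j}$.

On $[\lambda_0,\lambda^*)$ the function $\lambda\mapsto M(t_j,\underline v_\lambda)$ starts above $\delta$, ends below $\delta$, and omits the value $\delta$ by (\ref{gapn}). So the minimal branch is discontinuous at some $\hat\lambda<\lambda^*$. It is left continuous, because its left limit is a solution lying below the minimal one. Therefore
\[
\tilde v=\lim_{\lambda\searrow\hat\lambda}\underline v_\lambda
\]
is a bounded solution for $\hat\lambda$, different from $\underline v_{\hat\lambda}$.

If $0\le w\le\tilde v$, then $J_\lambda(\underline v_\lambda)\le J_\lambda(w)$ for every $\lambda\in(\hat\lambda,\lambda^*)$. In the limit, $\tilde v$ minimizes $J_{\hat\lambda}$ on $\{0\le w\le\tilde v\}$. Such one-sided minimizers are semi-stable, as observed in \cite{CaSa}. To see this, let $\psi$ be admissible in (\ref{stab}); when $p>2$ we may assume $\psi\in C_c^1(\Omega)$ by density. For small $\tau\ge0$, the function $\tau\mapsto J_{\hat\lambda}(\tilde v-\tau|\psi|)$ is minimal at $\tau=0$, where its derivative vanishes. Its second derivative at $0$ is thus nonnegative, and this is (\ref{stab}). The same argument applies to $\underline v_{\hat\lambda}$.\hfill$\square$\medskip

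\textbf{Proof of Theorem \ref{T3}.} We may assume that $\Omega$ is the unit ball. For radial $h\ge0$ put
\[
\mathcal{N}_r(h)=\Big(r^{1-N}\int_0^rh(s)^{p-1}s^{N-1}ds\Big)^{1/(p-1)}.
\]
The radial solution $W\in W_0^{1,p}(\Omega)$ of $-\Delta_pW=\lambda h^{p-1}$ satisfies
\begin{equation}
-W'(r)=\lambda^{1/(p-1)}\mathcal{N}_r(h).\label{rad}
\end{equation}
Since $p>2$, $\mathcal{N}_r$ is convex by Minkowski's inequality.

(i) We adapt the midpoint argument of \cite{Ma}. Suppose that $v\neq v^*$ is a solution for $\lambda^*$. Let $\check v(r)$ be the essential infimum of $v$ on the sphere $\{|x|=r\}$. Since $v^*$ is radial and minimal, $v^*\le\check v\le v$.

We first show that $\check v\neq v^*$. Choose an annulus $\omega$ centered at $0$, with $\overline\omega\subset\Omega\setminus\{0\}$, on whose boundary the traces of $v$ and $v^*$ differ. Let $\tilde v$ solve $-\Delta_p\tilde v=\lambda^*f(v^*)$ in $\omega$, with $\tilde v=v$ on $\partial\omega$. Then $v^*\le\tilde v\le v$ and $\tilde v\in C^1(\omega)$. At a contact point of $\tilde v$ and $v^*$ the two gradients coincide and do not vanish. Near such a point, $\tilde v-v^*$ therefore solves a uniformly elliptic linear equation in divergence form. By the strong maximum principle the contact set is open and closed in $\omega$, hence empty. Thus $\check v>v^*$ in $\omega$.

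For radial $w$ with $0\le w\le v$ we have $f(w)\le f(v)\in W^{-1,p'}(\Omega)$. So the equation $-\Delta_pW=\lambda^*f(w)$ has a unique solution $W=\mathcal{T}w\in W_0^{1,p}(\Omega)$. It is radial and lies below $v$, hence below $\check v$. Take $w=(v^*+\check v)/2$ and set
\[
e=\tfrac12(\mathcal{T}v^*+\mathcal{T}\check v)-\mathcal{T}w\le w-\mathcal{T}w.
\]
By (\ref{rad}) and the convexity of $\mathcal{N}_r$ and $G$, we have $e'\le0$. By the strict convexity of $G$, we have $e'(1)<0$. Hence $e(r)\ge c_1(1-r)$ for some $c_1>0$, whereas $\min(\mathcal{T}w,1)\le C(1-r)$. So $W=\mathcal{T}w$ satisfies, for some $c>0$,
\[
-\Delta_pW=\lambda^*f(w)\ge\lambda^*f(W+c\min(W,1)).
\]
This contradicts Lemma \ref{change}(ii).

(ii) Let $v$ be a radial semi-stable solution for some $\lambda$. Then $\lambda\le\lambda^*$. Put $\underline v=\underline v_\lambda$ and $d=v-\underline v\ge0$. By (\ref{rad}), $-d'=|v'|-|\underline v'|\ge0$. H\"older's inequality and (\ref{rad}) give
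\[
\lambda\int_0^rG(v)^{p-2}G(\underline v)s^{N-1}ds\le r^{N-1}|v'|^{p-2}|\underline v'|.
\]
Subtracting this from $\lambda\int_0^rG(v)^{p-1}s^{N-1}ds=r^{N-1}|v'|^{p-1}$, we get
\[
r^{N-1}|v'|^{p-2}|d'|\le\lambda\int_0^rG(v)^{p-2}(g(v)-g(\underline v))s^{N-1}ds.
\]
Multiply by $|d'|=-d'$, integrate over $(0,1)$ and use Tonelli's theorem. Together with (\ref{stab}) for $\psi=d$, this yields
\[
\lambda\int_\Omega G(v)^{p-2}g'(v)d^2\le\int_\Omega|\nabla v|^{p-2}|\nabla d|^2\le\lambda\int_\Omega G(v)^{p-2}(g(v)-g(\underline v))d,
\]
and the middle integral is finite. But $g(v)-g(\underline v)<g'(v)d$ wherever $d>0$. Hence $d=0$. The last assertion follows because $\underline v_\lambda$ is bounded for $\lambda<\lambda^*$.\hfill$\square$

\end{document}
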